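\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title{Nodes and vertices of generic spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generic spectrahedron has at most as many vertices as the degree of a symmetric determinantal variety. We prove that this bound is asymptotically sharp in every dimension greater than one in which vertices occur. In each of these dimensions we realize almost all combinatorial types that parity allows.
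\end{abstract}

\maketitle

\section{Introduction}

The feasible regions of semidefinite programming are called spectrahedra. A spectrahedron of dimension $d$ and degree $n$ is given by a real \emph{pencil} of symmetric $n\times n$ matrices
\[
A(x)=x_0A_0+x_1A_1+\dots+x_dA_d,
\]
where the $A_i$ are linearly independent and some $A(x)$ is positive definite. It consists of the points of $\pp^d(\R)$ at which $A(x)$ is semidefinite. Diagonal pencils give polytopes. For these, McMullen's upper bound theorem \cite{McM} determines the largest number of vertices, which is of order $n^{\lfloor d/2\rfloor}$. This paper concerns the corresponding question for generic pencils.

A \emph{vertex} is a point with a full-dimensional normal cone. For a generic pencil, the normal cone at a point of corank $k$ has dimension $\binom{k+1}{2}$. Vertices therefore occur only when $d$ is a triangular number. Leaving aside line segments, we assume throughout that
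\[
d=\binom{k+1}{2},\qquad 2\le k<n .
\]
We call a point of $\pp^d(\C)$ a \emph{node} if $A(x)$ has corank at least $k$. For $k=2$ and generic $A$ these are the nodes of the symmetroid surface $\det A(x)=0$. By Harris and Tu \cite[Prop.~12(b)]{HT}, the variety of matrices of corank at least $k$ has codimension $d$ and degree
\begin{equation}\label{eq:degree}
\delta=\delta(n,k)=\prod_{i=0}^{k-1}\frac{\binom{n+i}{k-i}}{\binom{2i+1}{i}}
=\gamma_kn^d+O_k(n^{d-1}),\qquad
\gamma_k=\prod_{i=0}^{k-1}\frac{i!}{(2i+1)!}.
\end{equation}
A pencil is \emph{transversal} if it meets this variety transversally at smooth points. It then has $\delta$ nodes. If the pencil is real, its \emph{combinatorial type} is the pair $(\rho,\sigma)$, where $\rho$ counts the real nodes and $\sigma$ the semidefinite ones. The latter are the vertices of the spectrahedron. Every type is \emph{admissible}, meaning that
\[
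0\le\sigma\le\rho\le\delta,\qquad \sigma\equiv0,\quad\rho\equiv\delta\pmod 2 .
\]

For $d=3$, the types of quartic spectrahedra were determined by Degtyarev and Itenberg \cite{DI}, with a second proof by Ottem, Ranestad, Sturmfels and Vinzant \cite{ORSV}. Brysiewicz, Kozhasov and Kummer \cite{BKK} formulated the problem for all $n$ and solved it for quintics by a certified numerical search. Average numbers of nodes were studied in \cite{BKL}. In arbitrary dimension, Fawzi and Safey El Din \cite{FS} bounded the number of vertices by $2^{n^2}$.

Our main result shows, in every dimension, that admissibility is the only restriction outside a thin strip along the boundary of the triangle $0\le\sigma\le\rho\le\delta$.

\begin{thm}\label{thm:class}
Let $\kappa=3k^4/\sqrt n$. Every admissible pair $(\rho,\sigma)$ with
\[
\min\{\sigma,\ \rho-\sigma,\ \delta-\rho\}\ \ge\ \kappa\delta
\]
is the type of a transversal spectrahedron of dimension $\binom{k+1}{2}$ and degree $n$. In particular, for fixed $k$, the proportion of admissible pairs that are realized is $1-O(n^{-1/2})$.
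\end{thm}

The same construction yields an upper bound theorem with the exact leading constant. Let $\sigma_{\max}(n,k)$ be the largest number of vertices of a transversal spectrahedron of dimension $\binom{k+1}{2}$ and degree $n$.

\begin{thm}\label{thm:max}
\leavevmode
\begin{enumerate}
\item[(a)] We have $(1-\kappa)\delta\le\sigma_{\max}(n,k)\le\delta$. Thus, for every fixed $k\ge2$,
\[
\sigma_{\max}(n,k)\sim\gamma_k\,n^d\qquad(n\to\infty).
\]
Every positive even number up to $(1-\kappa)\delta$ occurs as the number of vertices.
\item[(b)] For every fixed rank $r\ge1$ we have $\sigma_{\max}(n,n-r)\sim\delta(n,n-r)$ as $n\to\infty$.
\end{enumerate}
\end{thm}

In dimensions $3$, $6$ and $10$ the maxima are therefore asymptotic to $n^3/6$, $n^6/360$ and $n^{10}/302400$. The exponent is at least twice the one for polytopes. These results are asymptotic. We do not decide which pairs in the boundary strip occur, and Theorem \ref{thm:max} says nothing when $k$ and $n-k$ are both comparable to $n$.

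Section \ref{sec:prel} contains the necessary conditions, a topological argument that reduces Theorem \ref{thm:class} to approximate counts in one two-parameter family, and a degeneration that locates nodes. At the nodes found by this degeneration, semidefiniteness is decided by the signs of the diagonal entries. To control these signs we want diagonal entries that are almost squares, which linear forms are not. In Section \ref{sec:constr} we obtain such entries in a Schur complement of about half the size. Halving the size costs a factor $2^d$ in the number of nodes, and the quadratic entries win this factor back. Section \ref{sec:count} completes the proofs.

\section{Preliminary results}\label{sec:prel}

Let $\Sy^m$ be the space of complex symmetric $m\times m$ matrices, with the pairing $\langle H,X\rangle=\tr(HX)$. Let $W^m\subset\Sy^m$ be the cone of matrices of corank at least $k$. It is smooth at a matrix $X$ of corank exactly $k$. The tangent space there consists of the quadratic forms that vanish on $\ker X$, and the conormal space consists of the matrices with image in $\ker X$.

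For a holomorphic map $F$ from a $d$-dimensional manifold to $\Sy^m$, a \emph{node} is a point of $F^{-1}(W^m)$. It is \emph{simple} if the corank is exactly $k$ and $F$ is transversal to $W^m$ at this point. For pencils we use these terms in affine charts of $\pp^d$, so a pencil is transversal when all its nodes are simple. Transversal pencils are dense among real pencils. Under a small real perturbation, a simple nonreal node stays nonreal, and a simple real node stays real and keeps its signature.

\begin{lemma}\label{lem:basic}
The type of a real transversal pencil is admissible. If $\sigma>0$, then the pencil contains a positive definite matrix, and the vertices of its spectrahedron are exactly the semidefinite nodes.
\end{lemma}

\begin{proof}
Complex conjugation gives $\rho\equiv\delta$. For the parity of $\sigma$ we follow \cite[Section~2]{BKK}. After a small perturbation, extend $A$ to a generic real pencil on $\pp^{d+1}$. Corank greater than $k$ has codimension $d+k+1$, so the points of corank $k$ form a smooth projective curve, and the signature is constant along its real components. A semidefinite component misses the hyperplane $\tr A(x)=0$. Hence it meets the transversal hyperplane $\pp^d$ in an even number of points.

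Let $A(x)\succeq0$ be a node. By transversality, some real $A(x')$ is positive definite on $\ker A(x)$. Then $A(x+tx')\succ0$ for small $t>0$. By semidefinite duality, the normal cone at any point $z$ of the spectrahedron consists, up to sign, of the functionals $\langle H,A(\cdot)\rangle$ with $H\succeq0$ and $\operatorname{im}H\subset\ker A(z)$. It has dimension $d$ if $z$ is a node, and dimension at most $\binom k2$ otherwise.
\end{proof}

\subsection{Filling in types}

Let $\mathcal P$ be the complex vector space of all pencils.

\begin{lemma}\label{lem:disc}
Let $n\ge2d$. There are algebraic sets $\Sigma_3\subset\Sigma_2\subset\mathcal P$, of codimension at least $3$ and $2$ respectively, with the following properties.
\begin{enumerate}
\item[(i)] A pencil outside $\Sigma_3$ has finitely many nodes, all of corank $k$. At most two of them are not simple, and if there are two, then both have multiplicity two.
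\item[(ii)] A pencil outside $\Sigma_2$ has at most one node that is not simple, and such a node has multiplicity two.
\end{enumerate}
\end{lemma}

\begin{proof}
We first discard the closures of three sets of pencils.

Those with a point of corank greater than $k$ have codimension at least $k+1\ge3$. Next, the pairs $(A,x)$ with $x$ a node of corank $k$ form a variety of dimension $\dim\mathcal P$. Given $x$ and $A(x)$, the derivative of $A$ normal to $W^n$ is an arbitrary $d\times d$ matrix. So the pencils for which it has rank at most $d-2$ at some node have codimension at least $4$. Finally, suppose that two distinct points of $\pp^d$ have a common kernel vector $u\neq0$. Then the $n\times(d+1)$ matrix $(A_0u,\dots,A_du)$ has rank at most $d-1$. As $u$ varies, this happens in codimension at least $2(n-d+1)-(n-1)\ge3$.

Let $A$ be one of the remaining pencils and $x$ a node that is not simple. Choose affine coordinates $(t,w)\in\C\times\C^{d-1}$ centered at $x$, and local equations $g_1,\dots,g_d$ of $W^n$, such that the first $d-1$ equations $g_i\circ A=0$ have invertible Jacobian with respect to $w$. For a pencil $B$ near $A$, the equations $g_i\circ B=0$ with $i<d$ define a curve $x(t,B)$. The nodes of $B$ near $x$, with their multiplicities, are the zeros in $t$ of
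\[
\phi(t,B)=g_d\bigl(B(x(t,B))\bigr).
\]
By the chain rule, the derivative of $\phi(t,\cdot)$ at $A$ is $\dot B\mapsto\langle H(t),\dot B(x(t,A))\rangle$, where $H(t)$ is $dg_d$ plus a linear combination of the other $dg_i$. Identify $\mathcal P^*$ with $\C^{d+1}\otimes\Sy^n$. At $(0,A)$ we get
\begin{equation}\label{eq:covectors}
\partial_B\phi=x\otimes H,\qquad \partial_B\partial_t\phi=x'\otimes H+x\otimes H'.
\end{equation}
Here $x$ and $x'$ are linearly independent, $H\ne0$, and $\operatorname{im}H\subset\ker A(x)$.

Consider a smooth family of pencils with a marked node. If the multiplicity is at least two throughout, differentiating $\phi=0$ shows that the first covector in \eqref{eq:covectors} annihilates all tangent directions of the family. If it is at least three, differentiating $\partial_t\phi=0$ gives the same for the second covector. By generic smoothness, the number of independent covectors supplied by a configuration of nodes bounds from below the codimension of the set of pencils having that configuration.

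Distinct nodes $x_i$ have no common kernel vector, so their matrices $H_i$ are pairwise non-proportional. Any combination of $x_1\otimes H_1$ and $x_2\otimes H_2$ with nonzero coefficients then has rank two. Hence two or three such nodes supply two or three independent covectors. A node $x_1$ of multiplicity at least three supplies two. Both have image zero in $(\C^{d+1}/\C x_1)\otimes(\Sy^n/\C H_1)$, whereas $x_2\otimes H_2$ does not, so a further non-simple node supplies a third. This proves the codimension bounds. A pencil with infinitely many nodes has at least three that are not simple, so it has been accounted for.
\end{proof}

Write $\iota=\rho-\sigma$ for the number of real indefinite nodes.

\begin{lemma}\label{lem:steps}
Let $n\ge 2d$.
\begin{enumerate}
\item[(i)] Any two transversal pencils in a connected open set $O$ of real pencils are joined by a finite sequence of transversal pencils in $O$ along which $(\sigma,\iota)$ changes by $(0,0)$, $(\pm2,0)$ or $(0,\pm2)$ at each step.
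\item[(ii)] Every real pencil outside $\Sigma_3$ is the center of a ball $O$ with the following property: every admissible pair in the convex hull of the types occurring in $O$ itself occurs in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\notin\Sigma_3$ be real. All nodes of a nearby pencil lie near nodes of $A$, and multiplicities are conserved. Near a real node of $A$, all real nodes have the same signature. In a nearby real transversal pencil, a real double node splits into two real nodes or a conjugate pair.

In particular, each point of $O\setminus\Sigma_2$ has a neighbourhood containing at most two types, which differ by one step. The set $O\setminus\Sigma_2$ is connected, and covering a path in it by such neighbourhoods proves (i).

For (ii), take a small ball around $A$. If $A$ has both a semidefinite and a real indefinite node that are not simple, then both are double. The nearby values of $(\sigma,\iota)$ are then among the corners of a square of side $2$, and the claim follows. Otherwise one of $\sigma,\iota$ is constant in the ball, and by (i) the values of the other form a progression of difference $2$.
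\end{proof}

\begin{prop}\label{prop:fill}
Let $n\ge2d$ and $E\ge0$. Let $A_{u,v}$, for $(u,v)\in[0,1]^2$, be a continuous semialgebraic family of real pencils. Suppose that every real transversal pencil sufficiently close to $A_{u,v}$ satisfies
\begin{equation}\label{eq:sides}
\begin{aligned}
\rho&\le E\quad\text{if }u=0,&\qquad \delta-\rho&\le E\quad\text{if }u=1,\\
\iota&\le E\quad\text{if }v=0,&\qquad \sigma&\le E\quad\text{if }v=1.
\end{aligned}
\end{equation}
Then every admissible pair $(\rho_0,\sigma_0)$ with $\min\{\sigma_0,\rho_0-\sigma_0,\delta-\rho_0\}>E$ is the type of a real transversal pencil.
\end{prop}

\begin{proof}
The hypothesis survives a small translation of the family. The image has dimension at most two, so we may assume that it misses $\Sigma_3$. By compactness, for small $\epsilon>0$ the $\epsilon$-ball around each $A_{u,v}$ lies in a ball as in Lemma \ref{lem:steps}(ii), and \eqref{eq:sides} holds in it. Cover the image by $\epsilon$-balls centered at real transversal pencils $B_j$, and take a subordinate partition of unity $\psi_j$. Define
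\[
(\tilde\sigma,\tilde\iota)(u,v)=\sum_j\psi_j(A_{u,v})\,\bigl(\sigma(B_j),\iota(B_j)\bigr).
\]
Put $\iota_0=\rho_0-\sigma_0$ and
\[
h_1=\tilde\sigma+\tilde\iota-\rho_0,\qquad
h_2=\max\{\tilde\iota-\iota_0,0\}-\max\{\tilde\sigma-\sigma_0,0\}.
\]
By \eqref{eq:sides}, we have $h_1<0$ for $u=0$ and $h_1>0$ for $u=1$. Likewise $h_2\le0$ for $v=0$ and $h_2\ge0$ for $v=1$. The Poincar\'e--Miranda theorem gives a common zero of $h_1$ and $h_2$, and there $(\tilde\sigma,\tilde\iota)=(\sigma_0,\iota_0)$. Lemma \ref{lem:steps}(ii) now applies.
\end{proof}

\subsection{A degeneration}

Obtaining real solutions from a Gr\"obner degeneration is a standard idea related to Viro's patchworking, see \cite{St}. We apply it to a degeneration found by Conca.

Let $m=k+r$ with $r\geq 1$. A \emph{position} is a pair $(i,j)$ with $1\le i\le j\le m$. A \emph{chain} is a sequence of $r+1$ positions $(i_0,j_0),\dots,(i_r,j_r)$ that increases strictly in both coordinates. It determines the minor with rows $i_s$ and columns $j_s$. By \cite[Thm.~2.9]{Con}, these minors are a Gr\"obner basis of the ideal of $W^m$, with initial terms $\prod_sX_{i_sj_s}$. For $X\in\Sy^m$ write
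\[
X_\epsilon=\bigl(\epsilon^{(i-j)^2}X_{ij}\bigr)_{i,j}.
\]
By the rearrangement inequality, the main diagonal gives the unique term of lowest order in $\epsilon$ in each minor of $X_\epsilon$. So the initial ideal for these weights contains Conca's initial ideal, and equals it because the Hilbert functions agree. The varieties $\{X:X_\epsilon\in W^m\}$ therefore extend to a flat family over $\epsilon=0$, see \cite[Thm.~15.17]{Eis}. The special fibre is reduced. It is the union of the coordinate subspaces $\{X_{ij}=0\text{ for }(i,j)\in\Pi\}$, where $\Pi$ runs through the minimal sets of positions that meet every chain.

\begin{Def}
Let $\Lambda=\{(a,b):1\le a\le b\le k\}$, ordered componentwise. A \emph{pattern} is a set
\[
\Pi=\bigl\{(a+\pi(a,b),\,b+\pi(a,b)):(a,b)\in\Lambda\bigr\},
\]
where $\pi:\Lambda\to\{0,\dots,r\}$ is weakly increasing.
\end{Def}

These are the excited Young diagrams \cite{IN} of a shifted staircase. A pattern determines $\pi$. It consists of $d$ positions, of which $k$ are on the diagonal.

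\begin{lemma}\label{lem:patterns}
The minimal sets meeting every chain are the patterns. Consequently there are $\delta(m,k)$ patterns, and $\Lambda$ has $d!\,\gamma_k$ linear extensions.
\end{lemma}

\begin{proof}
Chains correspond to weakly increasing sequences $\nu_0\le\dots\le\nu_r$ in $\Lambda$, through $(i_s,j_s)=\nu_s+(s,s)$. The weakly increasing map $s\mapsto\pi(\nu_s)$ of $\{0,\dots,r\}$ to itself has a fixed point. Hence every pattern meets every chain.

Conversely, let $\Pi'$ meet every chain. Going through $\Lambda$ in increasing order, let $\pi(\nu)$ be the least $s\in\{0,\dots,r\}$ such that $\nu+(s,s)\in\Pi'$ and $s\ge\pi(\nu')$ for all $\nu'<\nu$. Suppose that for some $\nu$ there is no such $s$, and set $\pi(\nu)=r+1$. Passing repeatedly to a smaller element with the largest value of $\pi$ gives $(1,1)=\mu_1<\dots<\mu_t=\nu$. Put $\pi(\mu_0)=0$. The positions $\mu_i+(s,s)$ with $\pi(\mu_{i-1})\le s<\pi(\mu_i)$ form a chain that avoids $\Pi'$, a contradiction. So $\Pi'$ contains a pattern.

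The number of patterns is thus the degree of $W^m$. As a polynomial in $r$, its leading coefficient is the number of linear extensions divided by $d!$. Now compare with \eqref{eq:degree}.
\end{proof}

Let $f=(f_{ij})$ be a symmetric $m\times m$ matrix of real rational functions on $\C^d$, and let $\Pi$ be a pattern. We call a point $p$ at which $f$ is regular a \emph{$\Pi$-point} if $f_{ij}(p)=0$ exactly for the positions $(i,j)\in\Pi$, and these $d$ functions have independent differentials at $p$.

\begin{lemma}\label{lem:lift}
Let $p$ be a $\Pi$-point of $f$. For small $\epsilon>0$, the map $f_\epsilon$ has a simple node $p_\epsilon$, with $p_\epsilon\to p$ as $\epsilon\to0$. This node is real if and only if $p$ is. If $p$ is real and the nonzero diagonal entries of $f(p)$ are positive, then $f_\epsilon(p_\epsilon)\succeq0$. All of this holds uniformly when $(f,p)$ varies continuously in a compact family.
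\end{lemma}

\begin{proof}
The matrix $f(p)$ lies on exactly one component of the reduced special fibre, so the flat family is smooth there. Moreover $f$ is transversal to that component. The implicit function theorem, with parameters, gives a locally unique node $p_\epsilon$, and this node is simple. The claim about reality follows from uniqueness. Finally, $f_\epsilon(p_\epsilon)$ has rank $r$ and converges to the diagonal part of $f(p)$, which has $r$ nonzero entries.
\end{proof}

\section{Spectrahedra with many vertices}\label{sec:constr}

Put $D=\binom k2=d-k$, the number of off-diagonal positions in a pattern. Fix integers $M\ge d+2$ and $N\ge k$.

\subsection{A configuration of quadrics}

The off-diagonal entries of our Schur complement will confine the nodes to a neighbourhood of a $k$-dimensional intersection of $D$ quadrics. We need many quadrics through this variety, each pulled back from a sphere in $\pp^3$.

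\begin{lemma}\label{lem:quadrics}
There are real linear forms $a_l,b_l,c_l,y_l$ on $\R^{d+1}$, for $1\le l\le M$, such that the quadrics $q_l=a_lc_l-b_l^2-y_l^2$ have the following properties.
\begin{enumerate}
\item[(i)] The span of the $q_l$ has a real basis $Q_1,\dots,Q_D$, and any $D$ of the $q_l$ also form a basis.
\item[(ii)] For each $k$-element set $I\subset\{1,\dots,M\}$ there is a set $Z_I$ of $2^D$ real points of $\pp^d$ that are regular solutions of
\[
Q_1=\dots=Q_D=0,\qquad y_l=0\quad(l\in I).
\]
At these points $y_l\neq0$ for $l\notin I$, and $a_1,\dots,a_M$ are nonzero and of the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a quadratic form $q$ of signature $(1,3)$ on $\R^4$, linear maps $R_l:\R^{d+1}\to\R^4$, and nonzero linear forms $Y_l$ on $\R^4$ whose kernels meet $\{q>0\}$, with the following property. The forms $q_l=q\circ R_l$ and $y_l=Y_l\circ R_l$ satisfy (i) and (ii), except that the condition on the $a_l$ is replaced by this one: each point has a representative $p$ for which all $R_l(p)$ lie in one fixed component of $\{q=0\}\setminus\{0\}$.

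Indeed, after rescaling $Y_l$ we can write $q=s^2-w^2-b^2-Y_l^2$ with linear forms $s,w,b$, where $s>0$ on that component. There $s-w>0$ except on one ray. A rotation of $(w,b)$ moves this ray away from the finitely many vectors $R_l(p)$. We then let $a_l,b_l,c_l$ be the pullbacks of $s-w$, $b$, $s+w$.

For $k=2$, take $q=x_0^2-x_1^2-x_2^2-x_3^2$, let each $R_l$ be the identity, and let the $Y_l$ be general linear forms in $x_1,x_2,x_3$. Each $Z_I$ is the intersection of two great circles.

Now let $k\ge3$, so that $D\ge k$. For $z=(z_0,\dots,z_{2D})$ and $j=0,1,2,3$ put
\[
P_j(\tau)=\sum_{\nu\equiv j\bmod 4}z_\nu\tau^\nu .
\]
For a large real number $\omega$, let $R_l(z)=(P_0,P_1,P_2,P_3)(\omega^l)$. For all $l$ we use the forms
\[
q=P_0P_2-P_1^2-P_3^2,\qquad Y_l=2(P_0+P_2)-5(P_1+P_3).
\]
The vector $(5,4,5,0)$ satisfies $Y_l=0$ and $q>0$. Only exponents congruent to $2$ modulo $4$ appear in $q(P(\tau))$, and hence
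\begin{equation}\label{eq:expand}
q_l=\sum_{\mu=1}^{D}\omega^{(4\mu-2)l}\,Q_\mu,\qquad
Q_\mu=z_{2\mu-2}z_{2\mu}-z_{2\mu-1}^2+\cdots .
\end{equation}
The omitted terms are multiples of $z_{2\mu-1-j}z_{2\mu-1+j}$ with $j\ge2$.

Let $l_1<\dots<l_D$ be elements of $\{1,\dots,M+D-k\}$. We solve the system $Q_\mu=y_{l_\mu}=0$, $1\le\mu\le D$, in $\pp^{2D}$. Define $h(0)=0$ and $h(\nu)-h(\nu-1)=l_{\lceil\nu/2\rceil}$, and substitute $z_\nu=\omega^{-h(\nu)}\zeta_\nu$. The quantity
\[
h(2\mu-1-j)+h(2\mu-1+j)-2h(2\mu-1)
\]
is zero for $j=1$ and positive for $j\ge2$. The function $\nu\mapsto l\nu-h(\nu)$ attains its maximum exactly at $2\mu-2$, $2\mu-1$, $2\mu$ if $l=l_\mu$, and at a single index for every other $l$. After each equation is divided by its leading power of $\omega$, the system therefore tends, as $\omega\to\infty$, to
\[
\zeta_{2\mu-2}\zeta_{2\mu}=\zeta_{2\mu-1}^2,\qquad
2\zeta_{2\mu-2}-5\zeta_{2\mu-1}+2\zeta_{2\mu}=0\qquad(1\le\mu\le D).
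\]
In the chart $\zeta_0=1$ this triangular system has $2^D$ regular solutions, given by
\[
\zeta_{2\mu-1}/\zeta_{2\mu-2}=\zeta_{2\mu}/\zeta_{2\mu-1}\in\{2,\tfrac12\}.
\]
So for large $\omega$ the original system has $2^D$ regular solutions with positive coordinates. At each of them, every other $y_l$ is dominated by one term and does not vanish. All $R_l(z)$ lie in the component of $\{q=0\}\setminus\{0\}$ on which $P_0+P_2>0$.

Fix one $\omega$ that works for all choices of $l_1,\dots,l_D$. Restrict all forms to the subspace given by $y_l=0$ for $M<l\le M+D-k$. By regularity of the solutions, this subspace has dimension $2D+1-(D-k)=d+1$, and the $Q_\mu$ remain linearly independent on it. This gives (ii). Property (i) follows from \eqref{eq:expand} and the Vandermonde determinant.
\end{proof}

From now on we work in the affine chart $a_1=1$. All $a_l$ are positive on the finite set $Z=\bigcup_IZ_I$, and the sets $Z_I$ are disjoint.

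\subsection{The pencil}

Let $m=MN$, and divide $\{1,\dots,m\}$ into the \emph{segments} $S_l=\{(l-1)N+1,\dots,lN\}$. Fix generic real numbers $\theta_{ij}$. For $\eta>0$ and $\beta\in[-\frac19,\frac19]^M$ define a symmetric matrix $f$ by
\begin{equation}\label{eq:f}
f_{ij}=\begin{cases}
\bigl(2q_l+(y_l-\eta\, i\, a_l)^2-\eta^2\beta_la_l^2\bigr)/a_l, & i=j\in S_l,\\[2pt]
q_l/a_l-\eta^3\theta_{ij}\,a_1, & i<j,\ \ i,j\in S_l,\\[2pt]
a_1, & i,j\text{ in different segments.}
\end{cases}
\end{equation}
In the first line, $i$ is the row index. For $\beta_l>0$, the entry $f_{ii}$ is negative on $\{q_l=0,\ a_l>0\}$ only in a thin strip, and the strips belonging to one segment are disjoint.

\begin{lemma}\label{lem:pencil}
For $0<\epsilon\le\frac13$ there is a real pencil $B_\beta$ of size $M(2N+1)$, depending affinely on $\beta$, that has $\bigoplus_l a_l\Id_{N+1}$ as a principal submatrix with Schur complement $f_\epsilon$.
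\end{lemma}

\begin{proof}
We use a theorem of Blekherman, Plaumann, Sinn and Vinzant \cite[Cor.~1.5]{BPSV}, who credit the bound to Leep. It says that a symmetric $N\times N$ matrix of real binary forms that is positive semidefinite on $\R^2$ equals $L^{\mathsf T}L$ for a real polynomial matrix $L$ of size $(N+1)\times N$. If the given forms are quadratic, the entries of $L$ are necessarily linear forms.

Let $G$ be the $N\times N$ matrix with diagonal entries $2$ and off-diagonal entries $\epsilon^{(i-j)^2}$. Then $G-\Id$ is diagonally dominant, hence positive definite. So there is a matrix $L(b,y)$ of linear forms with
\[
L^{\mathsf T}L=b^2G+y^2(G-\Id).
\]
The pencil
\[
\begin{pmatrix}a_l\Id_{N+1}&L(b_l,y_l)\\ L(b_l,y_l)^{\mathsf T}&c_lG\end{pmatrix}
\]
has Schur complement $(q_lG+y_l^2\Id)/a_l$. Take the direct sum over $l$. By \eqref{eq:f}, its Schur complement differs from $f_\epsilon$ by an $m\times m$ matrix of linear forms that depends affinely on $\beta$. Adding this difference to the block $\bigoplus_lc_lG$ gives $B_\beta$.
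\end{proof}

Where no $a_l$ vanishes, $B_\beta$ is holomorphically congruent to $\bigoplus_la_l\Id_{N+1}\oplus f_\epsilon$. There $B_\beta$ and $f_\epsilon$ have the same simple nodes. At a real point where all $a_l$ are positive, $B_\beta\succeq0$ if and only if $f_\epsilon\succeq0$.

\subsection{Its nodes}

Call a pattern \emph{spread} if each of its positions lies in a square $S_l\times S_l$, and the $d$ segments used in this way are distinct. For a spread pattern $\Pi$, let $I(\Pi)$ be the set of indices of the $k$ segments that contain its diagonal positions.

\begin{prop}\label{prop:nodes}
Let $V_p\subset\C^d$, for $p\in Z$, be disjoint neighbourhoods on which all $a_l$ have positive real part. One can choose $\eta$ and $\epsilon$ so that the following holds for all $\beta$.

Let $\Pi$ be a spread pattern with $\beta_l=\pm\frac19$ for all $l\in I(\Pi)$. Then $\Pi$ gives $2^d$ simple nodes of $B_\beta$, with $2^k$ of them in $V_p$ for each $p\in Z_{I(\Pi)}$. They are real and positive semidefinite if $\beta_l=\frac19$ for all $l\in I(\Pi)$, and nonreal otherwise. Distinct patterns give distinct nodes.
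\end{prop}

\begin{proof}
Let $I=I(\Pi)$ and $p\in Z_I$. By Lemma \ref{lem:quadrics}(ii), the functions $Q_\mu$ and $y_l/a_l$ with $l\in I$ are real local coordinates at $p$. Rescale them by
\[
Q_\mu=\eta^3\xi_\mu,\qquad y_l/a_l=\eta\,t_l\quad(l\in I).
\]
Then $q_l=\eta^3\ell_l(\xi)$ for linear forms $\ell_l$, any $D$ of which are independent. As $\eta\to0$, the following limits hold locally uniformly in $(\xi,t)$ and uniformly in $\beta$:
\begin{align*}
\eta^{-3}f_{ij}&\longrightarrow \ell_l(\xi)/a_l(p)-\theta_{ij}&&(i<j,\ \ i,j\in S_l),\\
\eta^{-2}f_{ii}&\longrightarrow a_l(p)\bigl((t_l-i)^2-\beta_l\bigr)&&(i\in S_l,\ l\in I),\\
f_{ii}&\longrightarrow y_l(p)^2/a_l(p)>0&&(i\in S_l,\ l\notin I).
\end{align*}
The remaining entries equal $1$ in our chart.

Set the limit functions at the positions of $\Pi$ equal to zero. The $D$ off-diagonal positions lie in distinct segments, so they give a nonsingular real linear system for $\xi$. Since the $\theta_{ij}$ are generic, no other off-diagonal limit function vanishes at its solution. A diagonal position $(i,i)\in\Pi$ with $i\in S_l$ gives $t_l=i\pm\sqrt{\beta_l}$. For any other $i'\in S_l$ we then have
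\[
(t_l-i')^2-\beta_l=(i-i')\bigl(i-i'\pm2\sqrt{\beta_l}\bigr).
\]
This is positive if $\beta_l=\frac19$ and nonzero if $\beta_l=-\frac19$.

The limit system thus has $2^k$ regular solutions, and no other limit function vanishes at them. For small $\eta$ they deform to $2^k$ distinct $\Pi$-points of $f$ in $V_p$. If $\beta_l=\frac19$ for all $l\in I$, these points are real and the nonzero diagonal entries are positive there. Otherwise they are nonreal. They do not depend on the $\beta_l$ with $l\notin I$, and a point cannot be a $\Pi$-point for two different patterns.

There are finitely many choices of $\Pi$, $p$ and the signs, and the other coordinates of $\beta$ range over a compact set. So we can fix one $\eta$, and then apply Lemma \ref{lem:lift} with one $\epsilon$. Since $|Z_I|=2^D$, each pattern gives $2^{D+k}=2^d$ nodes.
\end{proof}

\section{Counting the nodes}\label{sec:count}

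\subsection{Fixed dimension}

\begin{proof}[Proof of Theorems \ref{thm:class} and \ref{thm:max}(a)]
There is nothing to prove unless $\sqrt n>3k^4$, so we assume this. Let $M=\lfloor\sqrt n\rfloor$, and let $N$ be the largest integer with $M(2N+1)\le n-1$. Then $M\ge d+2$, $N\ge k$ and $n\ge2d$.

\emph{The count.} We bound from below the number of spread patterns that avoid two prescribed segments. Choose $d$ of the other segments, and assign them to the elements of $\Lambda$ by a linear extension. If $\nu\in\Lambda$ receives $S_l$, choose $\pi(\nu)$ freely in $\{(l-1)N,\dots,lN-k\}$. These choices give distinct spread patterns. By Lemma \ref{lem:patterns}, $2^d$ times their number is
\[
T=2^d\,d!\,\gamma_k\binom{M-2}{d}(N-k+1)^d\ \ge\ \gamma_k\bigl(2(M-d-1)(N-k+1)\bigr)^d .
\]
We have $2MN\ge n-3M$ and $M,N\le\sqrt n$. Hence
\[
2(M-d-1)(N-k+1)\ \ge\ n-(k^2+3k+3)\sqrt n .
\]
On the other hand, \eqref{eq:degree} gives $\delta\le\gamma_k(n+k)^d$. Bernoulli's inequality now yields
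\begin{equation}\label{eq:loss}
1-\frac T\delta\ \le\ \frac{d\,(k^2+4k+3)}{\sqrt n}\ =\ \frac{k(k+1)^2(k+3)}{2\sqrt n}\ <\ \frac{3k^4}{\sqrt n}=\kappa .
\end{equation}

\emph{The family.} Choose a real linear form $\lambda$ whose values on $Z$, in the chart $a_1=1$, are distinct and lie in $(0,1)$. Take the neighbourhoods $V_p$ so small that the sets $\lambda(V_p)$ are disjoint and have real parts in $(0,1)$. Fix $\eta$ and $\epsilon$ as in Proposition \ref{prop:nodes}. Let $\beta(u)$, $0\le u\le1$, be the piecewise linear path that raises the coordinates of $\beta$ from $-\frac19$ to $\frac19$ one after another. Define pencils of size $n$ by
\[
A_{u,v}=B_{\beta(u)}\ \oplus\ (\lambda-va_1)\ \oplus\ a_1\Id_{\,n-1-M(2N+1)},\qquad (u,v)\in[0,1]^2 .
\]

Fix $(u,v)$. At most one index $l$ has $\beta_l(u)\ne\pm\frac19$, and we exclude its segment. At most one $p\in Z$ has $v\in\lambda(V_p)$. If this $p$ lies in $Z_I$, we also exclude one segment indexed by $I$. The spread patterns that avoid the excluded segments give at least $T$ simple nodes of $B_{\beta(u)}$. The other two summands are invertible at these points, so they are simple nodes of $A_{u,v}$.

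For $u=0$ all of them are nonreal, and for $u=1$ all of them are real. At the real ones, $B_{\beta(u)}$ is positive semidefinite and nonzero. So the real ones are semidefinite for $v=0$ and indefinite for $v=1$. These nodes persist in every nearby real transversal pencil, which has at most $\delta-T$ other nodes. Thus \eqref{eq:sides} holds with $E=\delta-T$, and $E<\kappa\delta$ by \eqref{eq:loss}.

\emph{Conclusion.} By Proposition \ref{prop:fill}, every pair in Theorem \ref{thm:class} is the type of a real transversal pencil. Since $\sigma>0$, Lemma \ref{lem:basic} shows that this pencil defines a spectrahedron of dimension $d$. This proves Theorem \ref{thm:class}.

A real transversal pencil near $A_{1,0}$ has $\sigma\ge T>(1-\kappa)\delta$. A real transversal pencil near an injective pencil of traceless matrices has $\sigma=0$. By Lemma \ref{lem:steps}(i), all even values in between occur. Together with Lemma \ref{lem:basic}, this proves Theorem \ref{thm:max}(a).
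\end{proof}

\subsection{Fixed rank}

When the rank is fixed, only boundedly many diagonal entries lie outside a pattern. Their signs can be controlled with linear forms, by an alternation argument like the one behind Gale's evenness condition for cyclic polytopes.

\begin{proof}[Proof of Theorem \ref{thm:max}(b)]
We use patterns with $m=n$ and $k=n-r$. Cut $\{1,\dots,n\}$ into consecutive intervals of length $\lfloor n^{1/4}\rfloor$, the last one possibly shorter. List all positions $e_1,e_2,\dots$ as follows. For each interval in turn, list first the positions $(i,i)$ and then the positions $(i,i+1)$ with $i$ in that interval. All other positions come at the end.

Identify $\R^{d+1}$ with the space of polynomials $x$ of degree at most $d$, and define a pencil $f$ by $f_{e_t}(x)=(-1)^tx(t)$. For each pattern $\Pi$, the polynomial with roots $\{t:e_t\in\Pi\}$ is a real $\Pi$-point, in any chart containing it. The nonzero entries of $f$ at this point alternate in sign along our list.

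Let $(i_1,i_1),\dots,(i_k,i_k)$ be the diagonal positions of $\Pi$ in increasing order, and let $J=\{j_1,\dots,j_r\}$ be the complement of $\{i_1,\dots,i_k\}$. Call $J$ \emph{separated} if its elements lie in distinct intervals and none is an endpoint of its interval. On the first superdiagonal, $\Pi$ consists of one position $(i,i+1)$ with $i_a\le i<i_{a+1}$ for each $a<k$. So if $J$ is separated, then $\Pi$ omits exactly one of $(j-1,j)$ and $(j,j+1)$ for each $j\in J$, and omits nothing else on this superdiagonal. The nonzero diagonal entries then occupy the places $1,3,\dots,2r-1$ in the list of nonzero entries, and so they have the same sign. By Lemma \ref{lem:lift}, for small $\epsilon$ each such $\Pi$ gives a semidefinite simple node of $f_\epsilon$, and hence of every nearby real transversal pencil.

It remains to show that $J$ is separated for a proportion $1-o(1)$ of the $\delta$ patterns. The patterns with given $J$ are the Gelfand--Tsetlin patterns with a fixed top row. By Weyl's dimension formula, their number is $\prod_{a<b}(i_b-i_a)/(b-a)$. Up to a factor independent of $J$, this equals
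\[
|\Delta|\,\prod_{s=1}^r\binom{n-1}{j_s-1},\qquad\text{where }\ \Delta=\prod_{s<t}\frac{j_t-j_s}{\sqrt n}.
\]
Let $j_1-1,\dots,j_r-1$ be independent binomial random variables with parameters $(n-1,\frac12)$, and let $\mathcal B$ be the event that $j_1,\dots,j_r$ are not separated. The binomial distribution is unimodal with point masses $O(n^{-1/2})$, so $\Pr(\mathcal B)=O(n^{-1/4})$. The moment $\mathbb E\Delta^2$ is bounded, and $\mathbb E|\Delta|$ is bounded away from zero by the central limit theorem. By the Cauchy--Schwarz inequality, the proportion of patterns with $J$ not separated is
\[
\frac{\mathbb E\bigl(|\Delta|\,\mathbf 1_{\mathcal B}\bigr)}{\mathbb E|\Delta|}=O(n^{-1/8}).
\]
Lemma \ref{lem:basic} completes the proof.
\end{proof}

\end{document}
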